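\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ua}{\underline a}
\newcommand{\uu}{\underline u_\infty}
\newcommand{\ou}{\bar u_\infty}
\newcommand{\bw}{\mathbf w}
\newcommand{\bF}{\mathbf F}

\begin{document}
\title{\bf\large A necessary and sufficient condition for global stability in diffusive predator-prey models with spatial heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when a reaction-diffusion food web has a globally stable steady state for every arrangement of its environment and every choice of diffusion and drift. For kinetics with an invariant rectangle and fixed interaction signs, this happens if and only if a linear differential inequality can be solved by concave functions of one variable, one for each species. Otherwise every domain of dimension at least two carries a habitat with arbitrarily many steady states. For the Holling-Tanner model with predation rate $b$, saturation $r$ and resource $a(x)$, the threshold is $b=\min a/\max a$ when $r\min a\ge3$, and it is within a factor two of this value for all $r\geq0$. We also show that for every $b>0$ and $r\geq0$, heterogeneity of $a$ alone, with constant diffusion and no drift, can produce two stable positive steady states.
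\end{abstract}

\section{Introduction}

Our starting point is the Holling-Tanner system \cite{May,Tanner} with a spatially varying resource:
\begin{equation}\label{HT}
\begin{cases}
u_t=\cL_1u+u\Big(a(x)-u-\dfrac{bv}{1+ru}\Big),&x\in\Omega,\ t>0,\\[2mm]
v_t=\cL_2v+\mu v\Big(1-\dfrac vu\Big),&x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0.
\end{cases}
\end{equation}
The prey $u$ and the predator $v$ live in a smooth bounded domain $\Omega\subset\R^N$ and disperse according to the operators $\cL_i=d_i(x)\Delta+q_i(x)\cdot\nabla$. The constants satisfy $b,\mu>0$ and $r\geq0$, and $0<\ua\le a(x)\le\bar a$. The case $r=0$ is the Leslie-Gower model. We ask when \eqref{HT} has a single positive steady state that attracts all positive solutions.

The results we know for \eqref{HT} concern $q_i=0$. For constant coefficients, sufficient conditions were given in \cite{CS,DH,PW07,QZ}. In particular $b<1$ is enough \cite{CS}. Heterogeneous Leslie-Gower systems were studied by Du and Hsu \cite{DH}. For these, uniqueness is known in one dimension, by the method of L\'opez-G\'omez and Pardo \cite{LP}, and for small predator diffusion \cite{PW08}. For the related Lotka-Volterra system, see \cite{LM} on uniqueness, and \cite{LX} for Hopf bifurcation caused by heterogeneity.

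The closest work is that of Ni, Shi and Wang \cite{NSW}. They showed that if $b<\ua/\bar a$, then the equations
\begin{equation}\label{quasi}
(\bar a-\ou)(1+r\ou)=b\uu,\qquad(\ua-\uu)(1+r\uu)=b\ou
\end{equation}
have a unique positive solution \cite[Theorem 1.1(i)]{NSW}. By means of a weighted Lyapunov functional, they proved global stability under the further condition
\begin{equation}\label{NSW}
b<(1+2r\uu-r\ua)\Big[\frac{\min d_1\min d_2}{\max d_1\max d_2}\Big]^{1/2}\Big(\frac{\uu}{\ou}\Big)^{5/2}.
\end{equation}
This leaves open which of these restrictions are real, and what the right condition is for other predator-prey models.

We treat these questions for a food web with any number $n\geq2$ of species:
\begin{equation}\label{G}
\partial_tu_i=\cL_iu_i+f_i(a(x),u)\ \text{ in }\Omega,\qquad\partial_\nu u_i=0\ \text{ on }\partial\Omega,\qquad1\le i\le n.
\end{equation}
Here $u=(u_1,\dots,u_n)$, and the environment $a$ takes values in a compact convex set $A\subset\R^p$. A \emph{habitat} consists of a smooth bounded domain $\Omega$ of any dimension and H\"older continuous coefficients $a:\ol\Omega\to A$, $d_i>0$ and $q_i$ on $\ol\Omega$.

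Let $Q=\prod_i[Q_i^-,Q_i^+]$ be a rectangle, let $f$ be $C^1$ near $A\times Q$, and write $\partial_j=\partial/\partial u_j$. For a closed, possibly degenerate, rectangle $P=\prod_i[P_i^-,P_i^+]\subset Q$ and a sign $\sigma=\pm$, put
\[
\gamma_i^\sigma(P)=\max\{\sigma f_i(a,u):\ a\in A,\ u\in P,\ u_i=P_i^\sigma\}.
\]
This is the largest outward velocity on the face $(i,\sigma)$ of $P$. We assume the following.
\begin{itemize}
\item[(H1)] $\gamma_i^\sigma(Q)<0$ for all $i,\sigma$.
\item[(H2)] For $j\ne i$, the sign $s_{ij}\in\{-1,0,1\}$ of $\partial_jf_i$ is constant on $A\times Q$. The directed graph with edges $\{(i,j):s_{ij}\neq0\}$ is strongly connected, and it contains a predator-prey pair: $s_{12}s_{21}=-1$.
\end{itemize}
Call $P$ \emph{sustained} if $\gamma_i^\sigma(P)>0$ for all $i,\sigma$. The \emph{core} $R$ is the union of all sustained rectangles. We shall see that $R$ is either empty or an open rectangle $\prod_iR_i$ whose endpoints solve $\gamma_i^\sigma(\ol R)=0$. For \eqref{HT} these equations reduce to \eqref{quasi}.

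\begin{theorem}\label{thm1}
Under {\rm(H1)} and {\rm(H2)}, the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] In every habitat, \eqref{G} has exactly one steady state with values in $Q$.
\item[{\rm(ii)}] In every habitat, \eqref{G} has a steady state that is stable in $C(\ol\Omega)^n$ and attracts, in $C^2(\ol\Omega)^n$, every solution starting in $Q$.
\item[{\rm(iii)}] Either $R=\emptyset$, or there are concave functions $m_i:R_i\to(0,\infty)$ such that, for each $i$,
\begin{equation}\label{C}
m_i(u_i)\,\partial_if_i(a,u)-m_i'(u_i)f_i(a,u)+\sum_{j\ne i}m_j(u_j)\,|\partial_jf_i(a,u)|\le0
\end{equation}
for all $a\in A$ and all $u\in R$ at which $m_i'(u_i)$ exists.
\end{itemize}
If {\rm(iii)} fails, then for every $\ell\in\mathbb N$ and every $\Omega$ of dimension $N\geq2$ there is a smooth habitat on $\Omega$, with
\begin{equation}\label{drift}
\cL_i=d\,(\Delta+\nabla\log\rho_i\cdot\nabla),\qquad d>0\text{ constant},\quad\rho_i>0,
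\end{equation}
in which \eqref{G} has $\ell$ steady states lying in disjoint positively invariant order intervals within $Q$.
\end{theorem}

Condition (iii) involves neither the domain nor the dispersal, and it is linear in the unknowns $m_i$. The theorem also says that if steady states are unique in all habitats, then no habitat supports sustained oscillations in $Q$, although the system has no order-preserving structure.

We return to \eqref{HT}. Call $(b,r,\ua,\bar a)$ \emph{absolutely stable} if, for every $\mu>0$ and every habitat with $A=[\ua,\bar a]$, there is a stable positive steady state that attracts all solutions with continuous, strictly positive initial data.

\begin{theorem}\label{thm2}
Let $b>0$, $r\geq0$ and $0<\ua\le\bar a$.
\begin{itemize}
\item[{\rm(i)}] If $b>\ua/\bar a$, then absolute stability fails. For every $\mu>0$, every $\Omega$ with $N\geq2$ carries habitats with arbitrarily many positive steady states.
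\item[{\rm(ii)}] If $b<\ua/\bar a$, then absolute stability is equivalent to Theorem~{\rm\ref{thm1}(iii)} with $R=(\uu,\ou)^2$. In particular it holds if
\begin{equation}\label{new}
b\le(1+2r\uu-r\ua)\,\uu/\ou .
\end{equation}
\item[{\rm(iii)}] Condition \eqref{new} holds if $b\le\ua/(2\bar a)$. If $r\ua\geq3$, it holds for all $b<\ua/\bar a$.
\end{itemize}
\end{theorem}

Condition \eqref{NSW} implies \eqref{new}, which places no restriction on the dispersal. For $r\ua\geq3$ the exact threshold is $b=\ua/\bar a$; we do not treat the case of equality. For $r=0$ the condition $b<\ua/\bar a$ is not sufficient, see Remark~\ref{rem}.

The counterexamples above use drift. The next theorem shows that a restriction on $\ua/\bar a$ is needed even in the classical model.

\begin{theorem}\label{thm3}
Let $N\geq2$, $b>0$, $r\geq0$ and $0<\ua<\bar a$. Let $w_*$ be the positive root of $(\bar a-w)(1+rw)=bw$, and suppose that $\ua<bw_*$. Then there are a smooth bounded domain $\Omega\subset\R^N$, constants $d_1,d_2,\mu>0$ and a smooth function $a$ with $\min a=\ua$ and $\max a=\bar a$, such that \eqref{HT} with $\cL_i=d_i\Delta$ has two linearly stable positive steady states.
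\end{theorem}

In particular, uniqueness fails for the heterogeneous Leslie-Gower model in every dimension $N\geq2$, however weak the predation. Note that $w_*\geq\bar a/(1+b)$, and that $w_*\geq\bar a-b/r$ if $r>0$. So in the classical model, global stability is guaranteed when $\ua/\bar a\geq2b$, and can fail when $\ua/\bar a<b/(1+b)$. If $r\ua\geq3$, it is guaranteed when $\ua>b\bar a$, and can fail when $\ua<\min\{\bar a,\,b\bar a-b^2/r\}$. We do not determine the exact threshold within the class $q_i=0$.

To prove sufficiency in Theorem~\ref{thm1}, we measure the distance between two solutions by
\[
\max_i\max_x\Big|\int_{\tilde u_i(x,t)}^{u_i(x,t)}\frac{ds}{m_i(s)}\Big|.
\]
Concavity of $m_i$ ensures that dispersal cannot increase this distance. For $m_i(s)=s$ it is Thompson's metric \cite{Th}. Contraction arguments with constant weights appear in \cite{AS} for reaction-diffusion systems, and with state-dependent weights in \cite{Co} for monotone ODEs. The core comes from the method of coupled upper and lower solutions \cite{Br,Pao}.

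The main point is the converse. We form networks with one node for each density level of each species, and let each node choose its least favorable environment. A Perron-Frobenius argument for matrices with independently chosen rows (cf.\ \cite{BN}) then gives either the weights $m_i$ or an unstable network. In the second case we double the network so that it becomes cooperative (cf.\ \cite{Cos}), and build it inside $\Omega$. Reductions to finitely many patches and to thin domains go back to work such as \cite{HV,HR}. We prove the versions that we need.

\section{Proof of main results}

\subsection{Estimates for entire solutions}

Fix a habitat. By (H1), solutions that start in $Q$ are global and stay in $Q$, and Schauder's theorem gives a steady state in $Q$. Let $\cE$ be the set of solutions defined for all $t\in\R$ with values in $Q$. It is invariant under time translations, and it is compact in $C^{2,1}_{\rm loc}(\ol\Omega\times\R)$ by parabolic estimates. We use the strong maximum principle and Hopf's lemma in the following form \cite{Li}.

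\begin{itemize}
\item[(MP)] Let $z\geq0$ belong to $W^{2,1}_{p,\rm loc}(\ol\Omega\times\R)$ for all $p<\infty$, with $\partial_\nu z=0$ on $\partial\Omega$. Suppose that $z_t-\cL_iz\geq-C(|\nabla z|+z)$ a.e., and that $z(x_0,0)=0$ for some $x_0\in\ol\Omega$. Then $z\equiv0$ for $t\le0$.
\end{itemize}

We say that the face $(i,\sigma)$ \emph{depends on} the face $(j,\sigma s_{ij})$ whenever $s_{ij}\ne0$. By strict monotonicity, any point at which $\gamma_i^\sigma(P)$ is attained lies on all the faces on which $(i,\sigma)$ depends. Moreover,
\begin{equation}\label{chain}
\text{any face can be reached from any other by a chain of dependences.}
\end{equation}
Indeed, the graph in (H2) is strongly connected, and the loop $1\to2\to1$ reverses the sign.

\begin{lemma}\label{core}
{\rm(i)} If the numbers $\gamma_i^\sigma(P)$ are nonnegative and not all zero, then $P$ lies in the interior of a sustained rectangle.

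{\rm(ii)} If $R\neq\emptyset$, then $R$ is an open rectangle, it is an increasing union of sustained rectangles, and $\gamma_i^\sigma(\ol R)=0$ for all $i,\sigma$.

{\rm(iii)} In any habitat, either $\cE$ consists of a single constant, or the values of all $u\in\cE$ lie in one compact subset of $R$. In both cases these values are interior to $Q$.
\end{lemma}

\begin{proof}
(i) By (H1), a rectangle with all $\gamma_i^\sigma\geq0$ is interior to $Q$. Suppose some face has $\gamma=0$. By \eqref{chain}, some face with $\gamma=0$ depends on a face with $\gamma>0$. Move the latter slightly outward. Its own $\gamma$ stays positive, no other $\gamma$ decreases, and the $\gamma$ of the dependent face becomes positive. After finitely many steps the rectangle is sustained, and it remains so when all faces are moved slightly outward.

(ii) The smallest rectangle containing two sustained rectangles is sustained. Together with (i), this gives the first two assertions. By continuity $\gamma_i^\sigma(\ol R)\geq0$. If one of these numbers were positive, (i) would give $\ol R\subset R$, which is impossible.

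(iii) Let $P$ be the smallest closed rectangle containing the values of all $u\in\cE$. By compactness, each face $(i,\sigma)$ is touched by some $u\in\cE$ at some point $(x_0,0)$. If $\gamma_i^\sigma(P)\le0$, then $z=\sigma(P_i^\sigma-u_i)\geq0$ satisfies $z_t-\cL_iz=-\sigma f_i(a,u)\geq-Cz$. By (MP), $u_i\equiv P_i^\sigma$ for $t\le0$. Hence $f_i(a(x),u)\equiv0$ for $t\le0$, and $\gamma_i^\sigma(P)=0$.

Thus all $\gamma_i^\sigma(P)$ are nonnegative, and $P$ is interior to $Q$. If one of them is positive, then $P\subset R$ by (i). Suppose they all vanish. A solution that lies on the face $(i,\sigma)$ for $t\le0$ has $f_i=0$ there, so it attains $\gamma_i^\sigma(P)$. It therefore lies on each face on which $(i,\sigma)$ depends. By \eqref{chain} it lies on every face, and $P$ is a point.
\end{proof}

\subsection{Global stability of the steady state solution}

\begin{proof}[Proof of Theorem \ref{thm1}, {\rm(iii)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(i)}]
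We first show that $\cE$ has only one element. By Lemma~\ref{core}, we may assume that the values of all $u\in\cE$ lie in a compact rectangle contained in $R$. There the $m_i$ are Lipschitz and bounded away from zero. From now on $m_i'$ denotes the right derivative.

Let $\Psi_i$ be a primitive of $1/m_i$. Put $U_i=\Psi_i(u_i)$ and $\Phi_i(a,U)=f_i(a,u)/m_i(u_i)$. For $u\in\cE$ we have $U_i\in W^{2,1}_\infty$, $\partial_\nu U_i=0$ and
\begin{equation}\label{U}
\partial_tU_i-\cL_iU_i=d_i\,m_i'(u_i)|\nabla U_i|^2+\Phi_i(a,U)\quad\text{a.e.}
\end{equation}
The countably many corners of $m_i$ do not matter, since $\nabla u_i=0$ a.e.\ on each level set of $u_i$. Away from those corners,
\[
\frac{\partial\Phi_i}{\partial U_i}=\partial_if_i-\frac{m_i'}{m_i}f_i,\qquad\frac{\partial\Phi_i}{\partial U_j}=\frac{m_j}{m_i}\,\partial_jf_i\quad(j\neq i).
\]
So \eqref{C} says that $\partial\Phi_i/\partial U_i+\sum_{j\ne i}|\partial\Phi_i/\partial U_j|\le0$.

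Let $M$ be the supremum of $|U_i-\tilde U_i|$ over all $i,x,t$ and all $u,\tilde u\in\cE$, and suppose that $M>0$. By compactness, $M$ is attained at $t=0$ by some pair $u,\tilde u$. Put $W=U-\tilde U$. We claim that
\begin{equation}\label{prop}
\sigma W_i(x_0,0)=M\quad\Longrightarrow\quad\sigma s_{ij}W_j\equiv M\ \text{ for $t\le0$, whenever }s_{ij}\neq0.
\end{equation}
Exchanging $u$ and $\tilde u$ if necessary, we may take $\sigma=+$. On the set $\{W_i>0\}$ concavity gives $m_i'(u_i)\le m_i'(\tilde u_i)$, so
\[
m_i'(u_i)|\nabla U_i|^2-m_i'(\tilde u_i)|\nabla\tilde U_i|^2\le m_i'(u_i)\big(|\nabla U_i|^2-|\nabla\tilde U_i|^2\big)\le C|\nabla W_i|.
\]
On the same set, the segment from $\tilde U$ to $U$ meets corners of $m_i$ at only countably many points. Integrating along it gives
\[
\Phi_i(a,U)-\Phi_i(a,\tilde U)=\sum_jc_{ij}W_j,\qquad c_{ii}+\sum_{j\ne i}|c_{ij}|\le0,
\]
where the $c_{ij}$ are bounded and $c_{ij}$ has sign $s_{ij}$ for $j\ne i$. Hence $z=M-W_i\geq0$ satisfies
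\begin{equation}\label{z}
z_t-\cL_iz\geq-C(|\nabla z|+z)+\sum_{j\ne i}|c_{ij}|\,(M-s_{ij}W_j)\quad\text{a.e.\ on }\{z<M\}.
\end{equation}
Every term of the last sum is nonnegative. On $\{z\geq M\}$ we have $z_t-\cL_iz\geq-Cz$, because the right side of \eqref{U} is bounded. By (MP), $z\equiv0$ for $t\le0$. Then \eqref{z} gives \eqref{prop}.

By \eqref{chain}, repeated use of \eqref{prop} leads to $W_i\equiv M$ and $W_i\equiv-M$ for $t\le0$. This is a contradiction, so $\cE=\{u_*\}$, where $u_*$ is the steady state.

If $u^k$ are solutions in $Q$ and $t_k\to\infty$, then a subsequence of $u^k(\cdot,t_k+\cdot)$ converges to an element of $\cE$. Therefore solutions starting in $Q$ converge to $u_*$ in $C^2(\ol\Omega)^n$, uniformly with respect to the initial data. Together with continuous dependence on bounded time intervals, this gives stability. Thus (ii) holds, and (ii) clearly implies (i).
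\end{proof}

\subsection{Construction of habitats from networks}

A \emph{network} consists of the following data. Each species $i$ has a row of nodes $(i,k)$, $0\le k\le K_i$, with rates $e_{ik}^\pm\geq0$, where $e^-_{i0}=e^+_{iK_i}=0$. Each node $(i,k)$ owns finitely many \emph{sites} $\tau$, with weights $\omega_\tau>0$ of sum $1$. A site carries a value $a_\tau\in A$ and \emph{reads} one node of each species; for species $i$ it reads its owner. Given numbers $\xi=(\xi_{ik})$, let $\xi[\tau]\in\R^n$ be the values at the nodes read by $\tau$, and set
\[
E_{ik}(\xi)=e_{ik}^+(\xi_{i,k+1}-\xi_{ik})+e_{ik}^-(\xi_{i,k-1}-\xi_{ik})+\sum_{\tau\text{ owned by }(i,k)}\omega_\tau f_i(a_\tau,\xi[\tau]).
\]
A \emph{trap} is a box $\prod[\xi_{ik}^-,\xi_{ik}^+]$ such that $\sigma E_{ik}<0$ on each face $\{\xi_{ik}=\xi_{ik}^\sigma\}$.

\begin{lemma}\label{real}
Let $\mathcal O=\prod_i\mathcal O_i$ be an open rectangle such that $f$ is $C^1$ and satisfies {\rm(H2)} on $A\times\mathcal O$. Suppose that some network has two disjoint traps with $\xi_{ik}^\pm\in\mathcal O_i$. Then for every $\ell$ and every $\Omega$ with $N\geq2$, there is a smooth habitat on $\Omega$ of the form \eqref{drift} in which \eqref{G} has $\ell$ disjoint positively invariant order intervals. Each of them has values in $\mathcal O$ and contains a steady state.
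\end{lemma}

\begin{proof}
\emph{Step 1: the habitat.} Place $\ell$ copies of the network end to end, with zero rates between them. The new network has $2^\ell$ disjoint traps. Since traps are defined by strict inequalities, we may perturb the rates so that all rates between neighbors are positive. Choose $\pi_{ik}>0$ such that
\[
\pi_{i,k-1}e^+_{i,k-1}=\pi_{ik}e^-_{ik}=:c_{ik},\qquad 1\le k\le K_i.
\]

Fix a ball $B$ with $\ol B\subset\Omega$, and a distinct point $x_\tau\in B$ for each site. For each $i$, use $2K_i$ concentric spheres in $B$ to divide $\Omega$ into connected \emph{cells} $\Omega_{i0},\dots,\Omega_{iK_i}$, consecutive cells being separated by a shell which we call a \emph{wall}. Since $N\geq2$, any finite list of distinct points of $B$ can be moved to any other such list of the same length by a diffeomorphism supported in $B$. Deforming the partition separately for each $i$, we can therefore arrange that $x_\tau\in\Omega_{ik}$ whenever $\tau$ reads $(i,k)$. Choose small balls $B_\tau\ni x_\tau$ with disjoint closures contained in these cells. Since $A$ is convex, there is a smooth $a:\ol\Omega\to A$ with $a=a_\tau$ on $B_\tau$.

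For each $i$ choose three smooth functions on $\ol\Omega$.
\begin{itemize}
\item $\rho_i^0\geq0$ is supported in the balls of the sites owned by nodes of species $i$, and $\int_{B_\tau}\rho_i^0=\pi_{ik}\omega_\tau$ if $(i,k)$ owns $\tau$.
\item $\chi_i\geq0$ vanishes exactly on the closed walls.
\item $\kappa_i>0$ is constant on each wall. On the wall between $\Omega_{i,k-1}$ and $\Omega_{ik}$ its value is fixed by $\int\kappa_i|\nabla\phi|^2=c_{ik}$, where $\phi$ is harmonic in the wall and equals $0$ and $1$ on its two sides.
\end{itemize}
For small $\ve>0$ put
\[
\rho_i=\rho_i^0+\ve\chi_i+\ve^2\kappa_i,\qquad\kappa_i^\ve=\ve^{-2}\rho_i,\qquad\cL_i=\rho_i^{-1}\nabla\cdot(\kappa_i^\ve\nabla).
\]
This has the form \eqref{drift} with $d=\ve^{-2}$. Note that $\kappa_i^\ve\geq\kappa_i$, that $\kappa_i^\ve=\kappa_i$ in the walls, and that $\kappa_i^\ve\to\infty$ pointwise in the cells.

\emph{Step 2: barriers.} Let $P\subset\mathcal O$ be a compact rectangle containing all the values of the traps in its interior. Take $\Lambda>\max|\partial_if_i|$ and $C_0>\max|\Lambda u_i+f_i|$, where the maxima are over all $i$ and over $A\times P$.

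Fix a trap. If $(i,k)$ owns $\tau$, let $f_\tau^+$ be the maximum of $f_i(a_\tau,\xi[\tau])$ on the face $\xi_{ik}=\xi_{ik}^+$, and let $f_\tau^-$ be its minimum on the face $\xi_{ik}=\xi_{ik}^-$. By (H2), all terms of $\sigma E_{ik}$ are maximal at one and the same vertex of the face $\xi_{ik}=\xi_{ik}^\sigma$. So the numbers $\eta_{ik}^\sigma$ defined by
\begin{equation}\label{eta}
e_{ik}^+(\xi^\sigma_{i,k+1}-\xi^\sigma_{ik})+e_{ik}^-(\xi^\sigma_{i,k-1}-\xi^\sigma_{ik})+\sum_\tau\omega_\tau f_\tau^\sigma+\eta_{ik}^\sigma=0
\end{equation}
satisfy $\sigma\eta_{ik}^\sigma>0$. Set $F_i^\sigma=\Lambda\xi_{ik}^\sigma+f_\tau^\sigma+\eta_{ik}^\sigma$ on $B_\tau$ if $(i,k)$ owns $\tau$, and $F_i^\sigma=\sigma C_0$ on the rest of $\Omega$. Let
\[
u_i^\sigma=(\Lambda-\cL_i)^{-1}F_i^\sigma
\]
with the Neumann condition. Since $F_i^-<F_i^+$, we have $u_i^-<u_i^+$. Let $\hat u_i^\sigma$ be the Lipschitz function that equals $\xi_{ik}^\sigma$ on $\Omega_{ik}$ and is harmonic in the walls. We claim that
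\begin{equation}\label{unif}
\|u_i^\sigma-\hat u_i^\sigma\|_\infty\to0\quad\text{as }\ve\to0.
\end{equation}

Drop the indices $i$ and $\sigma$, and let $w=u-\hat u$. For $\varphi\in H^1(\Omega)$,
\[
\int_\Omega(\kappa^\ve\nabla w\cdot\nabla\varphi+\Lambda\rho w\varphi)=I(\varphi)+O(\ve)\|\varphi\|_{L^1},\qquad
I(\varphi)=\int_\Omega\rho^0(F-\Lambda\hat u)\varphi-\int_\Omega\kappa\nabla\hat u\cdot\nabla\varphi .
\]
Integrate by parts in the walls. Then $I$ becomes a sum over the cells of a volume integral and a boundary integral of $\varphi$, with smooth densities. The total mass of these densities for $\Omega_{ik}$ is $\pi_{ik}$ times the left side of \eqref{eta}, so it is zero. Solving a Neumann problem in each cell, we obtain $I(\varphi)=\int X\cdot\nabla\varphi$. Here $X$ is a bounded vector field, independent of $\ve$, which vanishes in the walls.

Take $\varphi=(w-h)_+$ with $h\geq0$. Since $\kappa^\ve\geq\kappa$ and $\rho\geq\rho^0\not\equiv0$, the inequalities of Poincar\'e and Young give
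\[
\|(w-h)_+\|_{H^1}^2\le C\int_{\{w>h\}}g_\ve\le C\|g_\ve\|_{L^N}|\{w>h\}|^{1-1/N},\qquad g_\ve=\frac{|X|^2}{\kappa^\ve}+\ve^2,
\]
with $C$ independent of $\ve$ and $h$. Since $H^1\subset L^p$ for some $p>2N/(N-1)$, Stampacchia's iteration \cite[Chapter II, Appendix B]{KS} yields $w\le C\|g_\ve\|_{L^N}^{1/2}$. This bound tends to zero by dominated convergence. The same argument applies to $-w$, which proves \eqref{unif}.

\emph{Step 3: conclusion.} For small $\ve$, every function $u$ with $u^-\le u\le u^+$ takes values in $P$ and satisfies
\[
F_i^-\le\Lambda u_i+f_i(a(x),u)\le F_i^+\quad\text{in }\Omega.
\]
On the balls owned by species $i$ this follows from \eqref{unif}, the monotonicity of $\Lambda u_i+f_i$ in $u_i$, and $\sigma\eta_{ik}^\sigma>0$. Elsewhere it follows from the choice of $C_0$.

Consequently the compact map $u\mapsto\big((\Lambda-\cL_i)^{-1}(\Lambda u_i+f_i(a,u))\big)_i$ sends $[u^-,u^+]$ into itself, and so has a fixed point there. The corresponding parabolic Picard iteration also preserves $[u^-,u^+]$, so this interval is positively invariant. Finally, two disjoint traps are separated in some coordinate $(i,k)$. By \eqref{unif}, their order intervals are separated on $\Omega_{ik}$.
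\end{proof}

\subsection{Necessity of the concave weights}

\begin{proof}[Completion of the proof of Theorem \ref{thm1}]
Assume that no network has two disjoint traps with values interior to $Q$. We shall prove (iii). By Lemma~\ref{real}, this gives both the implication (i)$\Rightarrow$(iii) and the last assertion of the theorem. We may assume that $R\ne\emptyset$.

\emph{Step 1: a family of matrices.} Let $P$ be a sustained rectangle with nonempty interior, let $K\geq2$ be an integer, and let $L>1$. Put $h_i=(P_i^+-P_i^-)/K$ and $t_{ik}=P_i^-+kh_i$ for $0\le k\le K$. For $0<k<K$, a \emph{choice} at $(i,k)$ consists of a value $a\in A$, a grid point $u=(t_{1k_1},\dots,t_{nk_n})$ with $k_i=k$, and a number $e\in[1/L,L]$. It defines the rates
\[
e^+=e+\frac{\max\{-f_i(a,u),0\}}{h_i},\qquad e^-=e+\frac{\max\{f_i(a,u),0\}}{h_i}.
\]
At each end node we allow just one choice. For $k=K$ we fix $a$ and a vertex $u$ of $P$ with $k_i=K$ and $f_i(a,u)>0$, and put $e^-=f_i/h_i$, $e^+=0$. For $k=0$ we fix $a$ and a vertex with $k_i=0$ and $f_i(a,u)<0$, and put $e^+=-f_i/h_i$, $e^-=0$. Such vertices exist because $P$ is sustained and (H2) holds. In all cases
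\begin{equation}\label{bal}
h_i(e^+-e^-)+f_i(a,u)=0.
\end{equation}
One choice at each node defines a matrix $J$ by
\[
(Jm)_{ik}=e^+(m_{i,k+1}-m_{ik})+e^-(m_{i,k-1}-m_{ik})+\partial_if_i(a,u)\,m_{ik}+\sum_{j\ne i}|\partial_jf_i(a,u)|\,m_{jk_j}.
\]
Each such $J$ has nonnegative off-diagonal entries, and it is irreducible by (H2).

Let $G(m)_{ik}$ be the maximum of $(Jm)_{ik}$ over the choices at $(i,k)$. The map $G$ is continuous. For large $C$, we have $G(m)+Cm\geq m$ whenever $m\geq0$. Apply Brouwer's theorem to the normalization of $G(m)+Cm$ on the unit simplex. This gives $m\geq0$ in the simplex and $\lambda\in\R$ with $G(m)=\lambda m$. The rows are chosen independently, so $Jm=\lambda m$ for one of the matrices $J$. By irreducibility, $m>0$.

\emph{Step 2: $\lambda\le0$.} Suppose that $\lambda>0$, and use the choices that define this $J$. Build a network with two copies $(i,k,\sigma)$, $\sigma=\pm$, of each node. The two copies of each row are placed end to end, and they have the rates above. The node $(i,k,\sigma)$ owns one site. This site carries the chosen value $a$ and reads the nodes $(j,k_j,\sigma s_{ij})$, $j\ne i$. If $s_{ij}=0$, it may read either copy.

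Introduce the variables $y_{ik\sigma}=\sigma(\xi_{ik\sigma}-t_{ik})$. The function $\sigma E_{ik\sigma}$ is nondecreasing in every variable other than $y_{ik\sigma}$, and it vanishes at $y=0$ by \eqref{bal}. Let $\tilde m_{ik\sigma}=m_{ik}$. At $y=\pm\delta\tilde m$,
\[
\sigma E_{ik\sigma}=\pm\delta(Jm)_{ik}+o(\delta)=\pm\delta\lambda m_{ik}+o(\delta).
\]
Let $Q'$ be a rectangle interior to $Q$, so close to $Q$ that it satisfies (H1) and contains $P$ in its interior. Intersect each of the sets $\{y\geq\delta\tilde m\}$ and $\{y\le-\delta\tilde m\}$ with $\{\xi_{ik\sigma}\in Q_i'\text{ for all }i,k,\sigma\}$. For small $\delta>0$ the two resulting boxes are disjoint traps. On the faces $y_{ik\sigma}=\pm\delta m_{ik}$ this follows from the expansion and the monotonicity above, and on the other faces it follows from (H1) for $Q'$. This contradicts our assumption.

Hence $\lambda\le0$. That is, $(Jm)_{ik}\le0$ for \emph{every} choice at every node.

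\emph{Step 3: passage to the limit.} Normalize $m$ so that its largest entry is $1$, and let $L\to\infty$ along a subsequence on which $m$ converges. The choice $e=L$ gives $m_{i,k+1}-2m_{ik}+m_{i,k-1}\le0$ in the limit. So the piecewise linear interpolants $m_i$ are concave and nonnegative. The choice $e=1/L$ gives \eqref{C} at all grid points with $0<k_i<K$, with $m_i'$ replaced by one of the one-sided derivatives.

Now let $P$ increase to $R$ and let $K\to\infty$. Along a subsequence, the $m_i$ converge locally uniformly on $R_i$ to nonnegative concave functions. One-sided derivatives at converging points converge to the derivative of the limit wherever that derivative exists. Hence the limits satisfy \eqref{C}.

A nonnegative concave function with maximum $1$ is at least $1/2$ at the midpoint of its interval, so the limits are not all zero. If $m_i\equiv0$, then \eqref{C} forces $m_j\equiv0$ whenever $s_{ij}\ne0$. By strong connectivity, no $m_i$ vanishes identically. Being concave, each $m_i$ is then positive on the open interval $R_i$.
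\end{proof}

\subsection{The threshold for the Holling-Tanner model}

From now on
\[
f(a,u,v)=u\Big(a-u-\frac{bv}{1+ru}\Big),\qquad g(u,v)=\mu v\Big(1-\frac vu\Big),\qquad A=[\ua,\bar a].
\]
Since $f_v<0<g_u$, hypothesis (H2) holds on $A\times(0,\infty)^2$.

\begin{proof}[Proof of Theorem \ref{thm2} {\rm(i)}]
Take a row of four prey nodes $L_1,H_1,H_2,L_2$, with rate $\zeta$ between neighbors, and two predator nodes $V_1,V_2$, with rate zero. The nodes $L_i$ and $H_i$ each own one site, which reads $V_{3-i}$ and carries the value $\ua$ and $\bar a$ respectively. The node $V_i$ owns two sites, which read $L_i$ and $H_i$ with weights $\eta$ and $1-\eta$. Denoting the value at a node by its name, we have
\[
E_{V_i}=\mu V_i\Big[1-V_i\Big(\frac\eta{L_i}+\frac{1-\eta}{H_i}\Big)\Big].
\]
Since $\ua<b\bar a$, we can fix numbers $\ua/b<w<h<\bar a<M$ and $l\in(0,\ua)$. Then choose, in this order:
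\begin{itemize}
\item $\eta\in(0,1)$ with $w\big(\eta/l+(1-\eta)/h\big)<1$;
\item $\theta\in(0,w)$ with $h+b\theta<\bar a$ and $l+b\theta<\ua$;
\item $\omega\in(0,\eta\theta)$ with $\ua<bw/(1+r\omega)$.
\end{itemize}
Consider the box
\[
L_1\in[l,M],\quad H_1\in[h,M],\quad V_1\in[w,2M],\quad L_2\in[\delta^2,\omega],\quad H_2\in[\delta,M],\quad V_2\in[\delta^3,\theta].
\]
On the faces $L_1=l$, $H_1=h$ and $L_2=\omega$, the reaction term points strictly inward by the choice of $\theta$ and $\omega$. It dominates the exchange terms if $\zeta$ is small, independently of $\delta$. Fix such a $\zeta>0$. On $H_2=\delta$ we have $E\geq\zeta h-C\delta$, and on $L_2=\delta^2$ we have $E\geq\zeta\delta-C\delta^2$. Both are positive for small $\delta$. The field points inward on $V_1=w$ by the choice of $\eta$, and on $V_2=\theta$ because $\omega<\eta\theta$. It clearly does so on $V_2=\delta^3$ and on the faces at $M$ and $2M$.

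So the box is a trap. Exchanging the indices $1$ and $2$ gives another trap, disjoint from the first because $\theta<w$. Now apply Lemma~\ref{real} with $\mathcal O=(0,\infty)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} {\rm(ii)} and {\rm(iii)}]
Fix $\bar a<M<M'<\ua/b$. For $0<p<\ua-bM'$, the rectangle $Q=[p,M]\times[p/2,M']$ satisfies (H1). Comparison with logistic equations shows that a solution with positive data is global and positive, and that
\[
\limsup_{t\to\infty}\max_{\ol\Omega}u\le\bar a,\qquad\limsup_{t\to\infty}\max_{\ol\Omega}v\le\bar a.
\]
It therefore enters $Q$ if $p$ is small enough. These rectangles are nested.

If the core is nonempty, then Lemma~\ref{core}(ii) says that $R_1=R_2$ and that the endpoints of this interval solve \eqref{quasi}. Thus $R=(\uu,\ou)^2$. If the core is empty, then by Lemma~\ref{core}(iii) the steady state is constant in every habitat. This forces $\ua=\bar a$, and then $\uu=\ou$ by uniqueness in \eqref{quasi}. So $R=(\uu,\ou)^2$ in both cases. Condition \eqref{C} does not depend on $\mu$, and Theorem~\ref{thm1} gives the stated equivalence.

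Take $m_1(u)=u$ and $m_2(v)=v$. The left side of \eqref{C} is zero for the predator. For the prey it equals
\[
u\Big(-u+\frac{bv(1+2ru)}{(1+ru)^2}\Big).
\]
The function $u(1+ru)^2/(1+2ru)$ is increasing, so \eqref{C} holds on $R$ if
\begin{equation}\label{Th}
b\ou(1+2r\uu)\le\uu(1+r\uu)^2.
\end{equation}
By the second equation of \eqref{quasi}, each of \eqref{Th} and \eqref{new} is equivalent to
\begin{equation}\label{Th2}
(\ua-\uu)(1+2r\uu)\le\uu(1+r\uu).
\end{equation}
This proves (ii).

By \eqref{quasi}, $\ou<\bar a$ and $\uu\geq\ua-b\ou$. If $\ua\geq2b\bar a$, then $\uu\geq b\ou$, and \eqref{Th} follows. Now let $b\bar a<\ua$ and $r\ua\geq3$. Then $(\ua-\uu)(1+r\uu)<\ua$, which means that $r(\ua-\uu)<1$. Hence $s=r\uu>2$, so $1+2s\le s(1+s)$, and \eqref{Th2} follows.
\end{proof}

\subsection{Two stable steady state solutions with constant diffusion}

We first construct a ring of patches made of two clusters. A high predator density in one cluster cuts off a supply of prey to the other, which lowers the predator density there. We then transfer the ring to a thin domain.

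\begin{proof}[Proof of Theorem \ref{thm3}]
For $0<bv<a$, let $Y(a,v)$ be the unique positive zero of $f(a,\cdot,v)$. By concavity of $(a-u)(1+ru)$ in $u$, we have $f_u(a,Y,v)<0$ and $Y_v<0$. Moreover $Y(\bar a,v)>v$ if $v<w_*$. By hypothesis we can fix numbers
\[
\ua/b<V_2<V_1<\min\{w_*,\bar a/b\},\qquad bV_2<a_T<bV_1.
\]

\emph{Step 1: eight patches.} Arrange patches in the cyclic order $G_1,B_1,S_1,T_1,G_2,B_2,S_2,T_2$. Those with index $i$ form cluster $i$. Put $a_j=\ua$ at $G_i$ and $B_i$, $a_j=\bar a$ at $S_i$, and $a_j=a_T$ at $T_i$. Neighbors within a cluster are joined with conductance $c_{jk}=1$, and the two links between the clusters have conductance $\vartheta\delta^2$. The patches $S_i$ have mass $\pi_j=\beta\delta^{-4}$, and the others have mass $1$. With $d_1=\delta^2$ and $\mu=\delta^5d_2$, consider
\begin{equation}\label{ring}
\begin{aligned}
\pi_j\dot u_j&=\delta^2\sum_kc_{jk}(u_k-u_j)+\pi_jf(a_j,u_j,v_j),\\
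\pi_j\dot v_j&=d_2\Big[\sum_kc_{jk}(v_k-v_j)+\delta^5\pi_jv_j(1-v_j/u_j)\Big].
\end{aligned}
\end{equation}
We look for an equilibrium with $v_j$ near $V_i$ on cluster $i$.

Write $u_j=\delta^{p_j}y_j$, where $p_j=0$ at $S_1,S_2,T_2$, where $p_j=2$ at $B_1,B_2,T_1$, and where $p_j=4$ at $G_1,G_2$. After division by $\pi_j\delta^{p_j}$, the stationary prey equations are smooth up to $\delta=0$. At $\delta=0$ they have the positive solution
\begin{gather*}
y_{S_i}=Y(\bar a,v_{S_i}),\qquad y_{T_2}=Y(a_T,v_{T_2}),\qquad y_{T_1}=\frac{y_{S_1}}{bv_{T_1}-a_T},\\
y_{B_i}=\frac{y_{S_i}}{bv_{B_i}-\ua},\qquad y_{G_1}=\frac{y_{B_1}+\vartheta y_{T_2}}{bv_{G_1}-\ua},\qquad y_{G_2}=\frac{y_{B_2}}{bv_{G_2}-\ua}.
\end{gather*}
Their Jacobian in $y$ is triangular, in a suitable order of the patches, with negative diagonal. So for small $\delta$ they have a smooth solution $y(v,\delta)$. The prey block of the Jacobian of \eqref{ring} is similar to the Jacobian in $y$, so it is stable, meaning that its eigenvalues have negative real parts.

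The stationary predator equations now read
\begin{equation}\label{red}
-\mathsf Lv+\delta\,\mathcal G(v,\delta)=0.
\end{equation}
Here $\mathsf L\geq0$ is the graph Laplacian of the two separate clusters, and $\mathcal G$ is smooth. At $\delta=0$, its only nonzero components are $\beta v_j(1-v_j/y_j)$ at $S_i$ and $-v_j^2/y_j$ at $G_i$. The kernel of $\mathsf L$ consists of the vectors equal to a constant $v_i$ on cluster $i$. For such a vector, the sum of $\mathcal G(v,0)$ over cluster $i$ is
\[
\Gamma_i(v_1,v_2)=v_i\Big[\beta\Big(1-\frac{v_i}{Y(\bar a,v_i)}\Big)-\frac{v_i}{y_{G_i}}\Big],
\]
where
\[
y_{G_1}=\frac{Y(\bar a,v_1)}{(bv_1-\ua)^2}+\frac{\vartheta\,Y(a_T,v_2)}{bv_1-\ua},\qquad y_{G_2}=\frac{Y(\bar a,v_2)}{(bv_2-\ua)^2}.
\]
The bracket in $\Gamma_i$ has negative derivative in $v_i$, and $\Gamma_2$ does not depend on $v_1$.

Choose $\beta>0$ so that $\Gamma_2(V_1,V_2)=0$. Since $V_1>V_2$, we have $\Gamma_1(V_1,V_2)<0$ for $\vartheta=0$. Since $V_1<w_*$, we have $\Gamma_1(V_1,V_2)>0$ for large $\vartheta$. Choose $\vartheta>0$ so that $\Gamma_1(V_1,V_2)=0$. The Jacobian $\Gamma'(V_1,V_2)$ is triangular with negative diagonal. By Lyapunov-Schmidt reduction, \eqref{red} has a solution that tends to $(V_1,V_2)$ as $\delta\to0$.

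Let $\Sigma=-\mathsf L+\delta\mathcal G_v$ at this solution. Choose $\omega_1,\omega_2>0$ such that ${\rm diag}(\omega_1,\omega_2)\Gamma'$ has negative definite symmetric part. Let $\omega$ be the diagonal matrix equal to $\omega_i$ on cluster $i$. Decompose $\xi=\xi^0+\xi^\perp$ orthogonally, with $\xi^0\in\ker\mathsf L$. For small $\delta$,
\[
\langle\omega\xi,\Sigma\xi\rangle\le-c|\xi^\perp|^2-c\delta|\xi^0|^2+C\delta|\xi||\xi^\perp|<0\qquad(\xi\ne0).
\]
Hence $\pi^{-1}\Sigma$ is stable, where $\pi={\rm diag}(\pi_j)$.

Fix such a $\delta$. The equilibrium does not depend on $d_2$, and the Schur complement of the prey block in the full Jacobian is $d_2\pi^{-1}\Sigma$. As $d_2\to0$, eight eigenvalues of the full Jacobian tend to those of the prey block. The other eight, divided by $d_2$, tend to those of $\pi^{-1}\Sigma$. So the equilibrium is linearly stable for small $d_2$, which we now fix. Exchanging the clusters gives a second one.

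\emph{Step 2: a circle.} Mark eight points $s_j$ on a circle $\T$, with the arc between neighbors of length $1/c_{jk}$. Choose a smooth $a:\T\to[\ua,\bar a]$ with $a(s_j)=a_j$. Write $\bw=(u,v)$, $\bF=(f,g)$ and $D={\rm diag}(d_1,d_2)$, and consider
\begin{equation}\label{circ}
D\bw''+\rho\,\bF(s,\bw)=0.
\end{equation}
Since $H^1(\T)$ is an algebra, the left side is a $C^1$ map of $\rho\in H^{-1}(\T)$ and positive $\bw\in H^1(\T)^2$ into $H^{-1}(\T)^2$.

Let $\rho_0$ be the measure with mass $\pi_j$ at $s_j$. For $\rho=\rho_0$, the piecewise linear interpolants of our two equilibria solve \eqref{circ}. At either of them, the operator $D\partial_s^2+\rho_0(\bF_\bw-\lambda)$ is Fredholm of index zero. Its kernel consists of the interpolants of the eigenvectors of the linearization of \eqref{ring} with eigenvalue $\lambda$. It is therefore invertible when ${\rm Re}\,\lambda\geq0$.

By the implicit function theorem, both solutions persist for a smooth $\rho>0$ close to $\rho_0$ in $H^{-1}$. Multiplying by $\bar\xi$ and integrating shows that any eigenvalue of $D\xi''+\rho\bF_\bw\xi=\lambda\rho\xi$ with ${\rm Re}\,\lambda\geq0$ satisfies $|\lambda|\le2\max|\bF_\bw|$. Invertibility persists uniformly on a compact half-disc, so there is no such eigenvalue.

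Put $H=\sqrt\rho$ and introduce the variable $\theta$ by $d\theta=H\,ds$. Then $\rho^{-1}\partial_s^2=\mathcal A:=H^{-1}\partial_\theta(H\partial_\theta)$. We have obtained two linearly stable positive solutions of $D\mathcal A\bw+\bF(\theta,\bw)=0$ on a circle, of length $2\pi\varrho$ say.

\emph{Step 3: a thin domain.} Let
\[
\Omega_\ve=\Big\{\big((\varrho+y_1)\cos\tfrac\theta\varrho,\ (\varrho+y_1)\sin\tfrac\theta\varrho,\ y_2,\dots,y_{N-1}\big):\ y\in\R^{N-1},\ |y|<\ve H(\theta)^{1/(N-1)}\Big\}.
\]
We regard functions of $\theta$, in particular $a$, as functions on $\Omega_\ve$. We need the following fact.
\begin{itemize}
\item[$(*)$] Suppose that $\partial_\nu\xi_\ve=0$ and $\|\xi_\ve\|_\infty+\|\Delta\xi_\ve\|_\infty\le C$ as $\ve\to0$. Then along a subsequence $\|\xi_\ve-\xi\|_\infty\to0$ for some continuous $\xi(\theta)$. If also $\|\Delta\xi_\ve-\zeta\|_\infty\to0$ with $\zeta(\theta)$ continuous, then $\mathcal A\xi=\zeta$.
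\end{itemize}
To see this, integrate by parts to get $\int|\nabla\xi_\ve|^2\le C\ve^{N-1}$. Consider the pieces $Z_l=\{|\theta-l\ve|<\ve\}$ and $Z_l^*=\{|\theta-l\ve|<2\ve\}$ of $\Omega_\ve$. After dilation by $1/\ve$ they have uniformly smooth lateral boundaries. Local elliptic estimates and Poincar\'e's inequality give
\[
\operatorname*{osc}_{Z_l}\xi_\ve\le C\ve^{1-N/2}\|\nabla\xi_\ve\|_{L^2(Z_l^*)}+C\ve^2.
\]
Summing over consecutive pieces and using the Cauchy-Schwarz inequality, we get
\[
|\xi_\ve(\theta,y)-\xi_\ve(\theta',y')|\le C(|\theta-\theta'|+\ve)^{1/2}.
\]
This gives the convergence. In the variables $(\theta,y/\ve)$ the domain is fixed and $\xi_\ve$ is bounded in $H^1$. Testing with a function $\varphi(\theta)$ and dividing by $\ve^{N-1}$ gives $\int H\xi'\varphi'=-\int H\zeta\varphi$ in the limit. This proves $(*)$.

Let $\bw$ be either solution from Step 2, and let $\mathcal K$ be a compact half-disc in $\{{\rm Re}\,\lambda\geq0\}$ centered at $0$. For small $\ve$, all $\lambda\in\mathcal K$ and all $\xi$ satisfying the Neumann condition,
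\begin{equation}\label{res}
\|\xi\|_\infty\le C\,\|D\Delta\xi+(\bF_\bw(\theta,\bw)-\lambda)\xi\|_\infty .
\end{equation}
Otherwise $(*)$ would produce an eigenfunction of $D\mathcal A+\bF_\bw$ with eigenvalue in $\mathcal K$. By the Fredholm alternative, the operator in \eqref{res} has a uniformly bounded inverse on $C(\ol\Omega_\ve)^2$.

Let $\bw_\ve$ solve the Neumann problem $(1-D\Delta)\bw_\ve=\bw+\bF(\theta,\bw)$. By the maximum principle and $(*)$, $\|\bw_\ve-\bw\|_\infty\to0$. The function $\bw_\ve+\xi$ is a steady state of \eqref{HT} exactly when
\[
D\Delta\xi+\bF_\bw(\theta,\bw)\xi=\bw-\bw_\ve-\big[\bF(\theta,\bw_\ve+\xi)-\bF(\theta,\bw)-\bF_\bw(\theta,\bw)\xi\big].
\]
The right side is $o(1)$ at $\xi=0$, and it has a small Lipschitz constant for small $\xi$. By \eqref{res} and the contraction principle, there is a solution with $\|\xi\|_\infty\to0$.

As in Step 2, any eigenvalue of the linearization at $\bw_\ve+\xi$ with ${\rm Re}\,\lambda\geq0$ lies in a fixed half-disc $\mathcal K$. For small $\ve$ this is excluded by \eqref{res}. The two solutions of Step 2 thus give two distinct, positive, linearly stable steady states on $\Omega_\ve$.
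\end{proof}

\begin{remark}\label{rem}\rm
(1) For $r=0$, the condition $b<\ua/\bar a$ does not imply absolute stability. Fix $b<1$ and $\bar a=1$, and suppose that absolute stability held for all $\ua\in(b,1)$. As $\ua\downarrow b$, we have $\uu\to0$ and $\ou\to1$. As in Step 3 of Section 2.4, the normalized weights converge along a subsequence to positive concave functions on $(0,1)$ that satisfy \eqref{C} for $a=1$. At $v=1/2$ the prey inequality reads
\[
\big(m_1(u)-um_1'(u)\big)\big(1-u-b/2\big)+bu\,m_2(1/2)\le u\,m_1(u).
\]
Concavity gives $m_1-um_1'\geq m_1(0+)\geq0$. Letting $u\to0$ shows that $m_1(0+)=0$. Dividing by $u$ then gives $b\,m_2(1/2)\le m_1(u)\to0$, a contradiction.

(2) Theorem~\ref{thm1} has a version without drift. Consider the systems
\[
\partial_tu_i=\nabla\cdot(\kappa_i(x)\nabla u_i)+\rho_i(x)f_i(a(x),u)
\]
with arbitrary smooth positive diffusivities $\kappa_i$ and demographic rates $\rho_i$. Including the values of $\rho_i$ in $A$ changes neither the core nor \eqref{C}, so (iii) implies global stability for all these systems. Conversely, the steady states in Lemma~\ref{real} are steady states of such a system, with diffusivities $\kappa_i^\ve$. Hence (iii) is necessary for uniqueness in this class as well.
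\end{remark}

\end{document}
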